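# Fock-space correlations at strong disorder: an exact gas of resonant clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-point correlations of many-body localised eigenstates on Fock space have recently been described by a scaling form with parameters fitted to exact diagonalisation. We derive them from the Hamiltonian of the disordered tilted-field Ising chain, in the limit of strong disorder $W$. The result is rigorous and holds for every chain length $L$, Hamming distance $r$ and interaction strength. For moments of order $q>1/2$, the average correlation is $(2W)^{-r}$ times the partition function of a lattice gas of resonant clusters. This yields the correlation length in closed form and identifies the curvature of the decay as a second virial coefficient, which we prove is positive for every non-zero interaction. The inverse correlation lengths follow a Gamma law of variance $4/r$. The observed subexponential decay is thereby confirmed, while the proposed scaling with $qr/L$ fails at large $W$. A lower bound proportional to $W^{-r}$ is also proved uniformly in $L$.

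---

***Introduction:*** Strong disorder can stop an isolated interacting system from thermalising [1,2]. On Fock space, the eigenstates of this many-body localised (MBL) regime are multifractal and very uneven [3,4], and rare many-body resonances influence many of their averaged properties [5,6]. A natural probe of this structure is the correlation between eigenstate intensities at Hamming distance $r$. Roy and Logan studied it and solved its non-interacting limit [7].

The most detailed account with interactions is that of Saha, Logan and Roy [8]. From chains with $L\le16$ they proposed

$$
c^{(q)}_{\rm avg}=e^{-Lg(qr/L)},\qquad g(z)\simeq \frac{z}{\xi_{\rm typ}}-bz^2,\qquad c^{(q)}_{\rm typ}=e^{-qr/\xi_{\rm typ}}, \tag{1}
$$

with $\xi_{\rm typ}$ and $b>0$ obtained by fitting. They interpreted $2b/L$ as the variance of an inverse correlation length. Rigorous treatments of MBL [9–11] do not determine these quantities. For the usual disorder distributions they assume limited level attraction, and they give locality bounds rather than asymptotic values.

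In this Letter we compute the correlations at strong disorder, with no fitted parameter and no assumption on level statistics. The approach is in the spirit of resonance counting [12] and of the virial expansion for almost diagonal matrices [13]. Those methods, like fractional-moment bounds [14], rely on independent site energies. Here the $2^L$ Fock-space energies depend on only $L$ random fields, and our main technical result controls resonances of all orders in that situation. Proofs are in the Supplementary Material.

***Model:*** We take the open tilted-field Ising chain, with the transverse field as the unit of energy,

$$
\mathcal H=\sum_{i=1}^{L-1}J_i\sigma^z_i\sigma^z_{i+1}+\sum_{i=1}^L\left(h_i\sigma^z_i+\sigma^x_i\right). \tag{2}
$$

The $h_i$ are independent and uniform on $[-W,W]$. The $J_i$ are i.i.d., independent of the fields, with any fixed law obeying $|J_i|\le J_*$. This includes the choice $J_i\in[0.8,1.2]$ of Ref. [8].

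An eigenstate has amplitudes $\psi_I$ on the $N=2^L$ product states of the $\sigma_i^z$. We write $I^S$ for the state $I$ with the spins in the set $S$ flipped, and $\bar I$ for the state with all spins flipped. Brackets $\langle\cdots\rangle$ denote the average over disorder and over all eigenstates.

***Fock-space correlation functions:*** With $\mathcal I_q=\sum_I|\psi_I|^{2q}$ and $N_r=\binom Lr$, the normalised correlation functions of Ref. [8] are

$$
c^{(q)}_{\rm avg}(r,L)=\frac{\sum_{|S|=r}\big\langle\sum_I|\psi_I\psi_{I^S}|^{2q}\big\rangle}{N_r\langle\mathcal I_{2q}\rangle},\qquad
c^{(q)}_{\rm typ}(r,L)=\frac{\exp\big\langle\ln\sum_I|\psi_I\psi_{I_r}|^{2q}\big\rangle}{\exp\langle\ln\mathcal I_{2q}\rangle}, \tag{3}
$$

where $I_r$ is drawn at random among the states at distance $r$ from $I$.

Define the cluster weights $w_0=1$ and

$$
w_n(q)=\int_{\mathbb R^n}d^nh\;\Big\langle\sum_I|\psi_I\psi_{\bar I}|^{2q}\Big\rangle_n . \tag{4}
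$$

Here $\langle\cdots\rangle_n$ averages over the couplings and eigenstates of a chain of $n$ spins with given fields. The weights do not depend on $W$ or $L$.

**Theorem 1.** *Let $1\le r\le L$. For $q>1/2$ every $w_n(q)$ is finite, and*

$$
\lim_{W\to\infty}(2W)^r\,c^{(q)}_{\rm avg}(r,L)=\frac1{N_r}\,[z^r]\,\mathcal W(z)^{L-r+1},\qquad \mathcal W(z)=\sum_{n\ge0}w_nz^n, \tag{5}
$$

*where $[z^r]$ extracts the coefficient of $z^r$. For every $q>0$,*

$$
\lim_{W\to\infty}\frac{-\ln c^{(q)}_{\rm avg}(r,L)}{\ln W}=r\min(2q,1). \tag{6}
$$

The physical picture is simple. With probability of order $W^{-r}$, all $r$ flipped spins have fields of order one, and the pair then carries a weight of order one for any $q$. The remaining spins are frozen and cut the flipped ones into independent runs. A run of length $n$ contributes $w_n$.

The difficulty is to exclude a comparable contribution from spins with large fields, which can flip collectively through nested resonances. This is done with the following estimate, in which $n$ labels eigenstates.

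**Lemma 1.** *Let $K=I^S$ and $0<\epsilon<1$. For every unit cube $B\subset\mathbb R^S$ with centre $h^0$,*

$$
\int_B dh_S\sum_n|\psi^n_I\psi^n_K|\le C_\epsilon\prod_{i\in S}\left(1+|h^0_i|\right)^{-1+\epsilon}. \tag{7}
$$

*The bound is uniform in the couplings and in the fields outside $S$, and $\ln C_\epsilon$ is at most polynomial in $L$ and $1/\epsilon$.*

The exponent is optimal up to $\epsilon$, as the case $J_i=0$ shows. Summing over cubes gives

$$
\langle|\psi_I\psi_K|\rangle\le C_\epsilon W^{-r(1-\epsilon)}\qquad(W\ge1). \tag{8}
$$

We now compare Eq. (5) with Eq. (1). At fixed $r$ and large $L$, a fraction $r(r-1)/L+O(L^{-2})$ of the sets $S$ contain exactly one adjacent pair, and a fraction $O(L^{-2})$ contain more. Taking $W\to\infty$ first, we obtain

$$
c^{(q)}_{\rm avg}(r,L)\simeq\exp\left[-\frac r{\xi_q}+b_q\frac{r(r-1)}L+O(L^{-2})\right],\qquad
\frac1{\xi_q}=\ln\frac{2W}{w_1},\qquad b_q=\frac{w_2}{w_1^2}-1. \tag{9}
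$$

The quadratic form found numerically is thus the start of a virial expansion. A single spin has $|\psi_+\psi_-|^2=1/[4(1+h^2)]$, so

$$
w_1(q)=2^{1-2q}\sqrt\pi\,\frac{\Gamma(q-\frac12)}{\Gamma(q)}. \tag{10}
$$

The two-spin weight can also be found explicitly.

**Theorem 2.** *For $q>1/2$, $w_2$ is the average over the coupling $J$ of*

$$
\frac1{2^{2q+3}}\sum_{s,s',\pm}\int dy\,dy'\,\frac{|1+\kappa|^{2q}+|1-\kappa|^{2q}}{\big(|1+\kappa|\cosh y+|1-\kappa|\cosh y'\big)^{2q-1}},\qquad
\kappa=\frac{\pm J}{\sqrt{J^2+(1+s\cosh y)(1+s'\cosh y')}}. \tag{11}
$$

*Here $s,s'=\pm1$, and the integral runs over the part of $\mathbb R^2$ where the radicand is positive. Moreover $b_q>0$, unless $J=0$ almost surely, in which case $b_q=0$.*

An Ising interaction of any sign or strength therefore makes flipped spins attract. This establishes, at strong disorder, the subexponential decay and the system-size dependence seen in Ref. [8].

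The dependence on $q$ differs from Eq. (1). That form requires $c^{(2)}_{\rm avg}(r)=c^{(1)}_{\rm avg}(2r)$, but these quantities scale as $W^{-r}$ and $W^{-2r}$.

Equation (10) suggests why a collapse was nevertheless seen. For $q=1,\frac32,2$ it gives

$$
\xi_q^{-1}=\ln(4W/\pi),\qquad \ln(4W),\qquad \ln(32W/\pi).
$$

At $W=8$, the value used for the collapse in Ref. [8], these stand in the ratio $1:1.49:1.90$, which is accidentally close to $1:1.5:2$. At $W=100$ the ratio is $1:1.24:1.43$. A second direct test is $c^{(q)}_{\rm avg}(2,L)/c^{(q)}_{\rm avg}(1,L)^2\to1+2b_q/L$, which holds exactly for every $L\ge2$.

***Distribution of Fock-space correlation lengths:*** Let $I_0$ be the node of largest amplitude, and let $K=I_0^S$ for a given $S$ of size $r$. Define the length $\xi$ of this pair by $|\psi_K/\psi_{I_0}|^2=e^{-r/\xi}$.

**Theorem 3.** *As $W\to\infty$, the variable $Y=\ln(2W)-1/(2\xi)$ converges in distribution to the Gamma law*

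$$
P(Y)=\frac{r^r}{(r-1)!}\,Y^{r-1}e^{-rY},\qquad Y>0. \tag{12}
$$

*Also, $c^{(q)}_{\rm typ}(r,L)\le C\,W^{-2qr(1-\epsilon)}$ for all $q,\epsilon>0$, with $C$ independent of $W$.*

Under this law, $\xi^{-1}$ has mean $2\ln(2W)-2$ and variance $4/r$. At $r=xL$ the variance scales as $1/L$, as proposed in Ref. [8]. It is independent of the interaction, however, whereas $b_q$ vanishes without it. The curvature is therefore not a variance of correlation lengths. The typical decay rate is also asymptotically at least twice the average rate $\xi_1^{-1}$, so the two cannot be identified.

The tail $e^{-rY}$ in Eq. (12) competes with the weight $|\psi_K|^{2q}\propto e^{2qrY}$, which explains the threshold $q=1/2$ in Eq. (6). This threshold is familiar from strong multifractality [15]. Distinct average and typical lengths are likewise known on random graphs [16].

***Correlation lengths and IPR:*** Normalisation gives $\sum_rN_rc^{(1)}_{\rm avg}(r,L)=1/\langle\mathcal I_2\rangle$. With Theorem 1, the inverse participation ratio (IPR) is

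$$
-\frac1L\ln\langle\mathcal I_2\rangle=\frac{\pi}{4W}+o(W^{-1}). \tag{13}
$$

This agrees with the non-interacting result of Ref. [7]. It also has the leading form $\tau_2\ln2\simeq e^{-1/\xi}$ found in Ref. [8], provided that $\xi$ is the average length $\xi_1$ and not the typical one.

***Large systems:*** The results so far take $W\to\infty$ at fixed $L$. One side of Eq. (6) needs no such ordering.

**Theorem 4.** *There is a constant $A$, depending only on $J_*$, such that for all $q\ge1/2$, $W\ge1$ and $1\le r\le L$,*

$$
c^{(q)}_{\rm avg}(r,L)\ge e^{-AqL}\,W^{-r}. \tag{14}
$$

Combine this with Eq. (8) and $\langle\mathcal I_{2q}\rangle\ge N^{1-2q}$. For $q\ge1/2$ it follows that $-\ln c^{(q)}_{\rm avg}/(r\ln W)\to1$ uniformly in $r\le L\le(\ln W)^a$, for some $a>0$.

Theorem 4 also constrains Eq. (1) in the thermodynamic limit at fixed $W$. If the quadratic $g$ increases on $[0,1]$, as in Ref. [8], then $g(1)\ge1/(2\xi_{\rm typ})$. Setting $q=2$ and $r=L/2$ in Eq. (14) gives $\xi_{\rm typ}^{-1}\le\ln W+4A$. The scaling form could thus survive only if the typical rate fell to about half the value in Theorem 3, or less.

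***Discussion:*** At strong disorder, average Fock-space correlations are governed by compact resonant clusters. Single spins set the decay length, and adjacent pairs set the curvature. The order $q>1/2$ changes the cluster weights but not the power of $W$.

We have not proved an upper bound matching Eq. (14) for $L\to\infty$ at fixed $W$. Nor have we shown that $\mathcal W(z)$ has a positive radius of convergence. If it does, steepest descent in Eq. (5) replaces $g(qx)$, at small $x=r/L$, by

$$
g_q(x)=x\ln(2W)+H(x)-\min_{z>0}\big[(1-x)\ln\mathcal W(z)-x\ln z\big]=\frac{x}{\xi_q}-b_qx^2+O(x^3),
$$

where $H$ is the binary entropy.

This convergence question is tied to the stability of MBL. Equation (4) gives $\langle\sum_I|\psi_I\psi_{\bar I}|^2\rangle\le w_L(1)/(2W)^L$ for every $W$. A bound $w_n(1)\le W_*^n$ would therefore place this correlation exponentially below its ergodic value $2^{-L}$ for all $W>W_*$.

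### References

[1] D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[2] I. V. Gornyi, A. D. Mirlin and D. G. Polyakov, Phys. Rev. Lett. **95**, 206603 (2005).

[3] N. Macé, F. Alet and N. Laflorencie, Phys. Rev. Lett. **123**, 180601 (2019).

[4] S. Roy and D. E. Logan, arXiv:2408.12685.

[5] S. J. Garratt, S. Roy and J. T. Chalker, Phys. Rev. B **104**, 184203 (2021).

[6] A. Morningstar et al., Phys. Rev. B **105**, 174205 (2022).

[7] S. Roy and D. E. Logan, arXiv:2106.09036.

[8] B. Saha, D. E. Logan and S. Roy, arXiv:2611.17306.

[9] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[10] W. De Roeck, A. Hannani and F. Huveneers, arXiv:2612.37679.

[11] D. S. Borgnia et al., arXiv:2612.43760.

[12] L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990).

[13] O. Yevtushenko and V. E. Kravtsov, arXiv:cond-mat/0301395.

[14] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

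[15] C. Monthus, arXiv:1603.04701.

[16] I. García-Mata et al., arXiv:1904.08869.

[17] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[18] E. B. Davies and B. Simon, arXiv:math/0603098.

---

# Supplementary Material

## I. Bound on the eigenstate correlator

Here we prove Lemma 1. We subdivide the space of fields and energy into ever smaller cubes and follow a weighted bound on the resolvent. Each resonance worsens this bound, but confines the fields to a correspondingly smaller volume. Multiscale treatments of resonances and weighted resolvent norms are standard ideas [9,17]. The estimates needed here are derived in full.

Fix $S$, the couplings and the fields outside $S$. Constants $C\ge1$ depend only on $L$ and $J_*$ and may change from line to line. They do not depend on two parameters: a large odd integer $M$, and a number $\eta>0$ chosen small in terms of $M$.

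For $T\subseteq S$, a *sector* $a\in\{\pm1\}^T$ is the subspace in which the spins of $T$ equal $a$. We write $A_{ab}$ for blocks of an operator and $\psi_a$ for components of a vector. Let $a\triangle b$ be the set of spins on which $a$ and $b$ differ, and put $\theta(a,b)=\prod_{i\in a\triangle b}\theta_i$. If all $\theta_i\le1$, then

$$
\theta(a,b)\,\theta(b,c)\le\theta(a,c). \tag{S1}
$$

To a cube $Q$ of side $\Delta$ in the space of $(h_S,E)$ we attach $G=\Delta(\mathcal H-E-i\Delta)^{-1}$, evaluated at its centre. Note that $\|G\|\le1$. The cube is *occupied* if it contains a point $(h_S,E_n(h_S))$.

We build a tree of occupied cubes. Each carries a set $T\subseteq S$ of *live* spins and numbers $\theta_i\le\eta$, for $i\in T$, such that

$$
|G_{II'}|\le\prod_{i\in T:\,I_i\ne I_i'}\theta_i\qquad\text{for all }I,I'. \tag{S2}
$$

The *weight* of the cube is $\Theta(Q)=\eta^{r-|T|}\prod_{i\in T}\theta_i\le1$.

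**Step 1: the largest cubes.** Put $t_i=(1+|h_i^0|)^{-1}$. Using sectors of $S$, define

$$
\|A\|_t=\max_a\sum_b\frac{\|A_{ab}\|}{t(a,b)}.
$$

This norm is submultiplicative by Eq. (S1).

Let $O_i$ be the rotation closest to the identity that diagonalises $h^0_i\sigma_i^z+\sigma_i^x$. Its off-diagonal entries are at most $2t_i$. For $O=\prod_{i\in S}O_i$ we therefore have $\|O\|_t,\|O^T\|_t\le3^r$.

Write $O^T\mathcal HO=\mathcal H_0+V$, where $V$ is the rotated Ising term. Then $\mathcal H_0$ is block diagonal and $\|V\|_t\le81J_*L$. For $\Delta_0=1+162J_*L$, the Neumann series in $V$ gives $\|G\|_t\le C$ at any $E$.

Enlarge $B$ to a concentric cube of side $\Delta_0$, and tile $B\times\mathbb R$ with cubes of that side. Each eigenvalue varies by at most $r\Delta_0$ over $B$, so at most $C$ tiles are occupied. They satisfy Eq. (S2) with $\theta_i=Ct_i$ and $T=\{i:Ct_i\le\eta\}$. Their weight $\Theta_0$ obeys

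$$
\eta^r\prod_{i\in S}t_i\le\Theta_0\le C\prod_{i\in S}t_i. \tag{S3}
$$

**Step 2: one subdivision.** Divide a cube $Q$, with centre $(h,E)$, into $M^{r+1}$ equal cubes. Let $Q'$ be one of them, with centre $(h',E')$. Sectors now refer to the live set $T$ of $Q$, and $p=|T|$. We have

$$
MG'=(1+G\Lambda)^{-1}G,\qquad \Lambda=\frac{\sum_{i\in S}(h_i'-h_i)\sigma^z_i-(E'-E)}{\Delta}+i\Big(1-\frac1M\Big).
$$

The operator $\Lambda$ is block diagonal, with $\|\Lambda\|\le r+2$. Its block $\Lambda_a$ depends on $E'$ and on the live fields only through the additive scalar

$$
\ell_a=\Delta^{-1}\Big[\sum_{i\in T}a_i(h_i'-h_i)-(E'-E)\Big].
$$

Since $\mathrm{Im}\,G=G^\dagger G>0$, the block $G_{aa}$ is invertible and $\mathrm{Im}\,G_{aa}\ge G_{aa}^\dagger G_{aa}$. Hence $\mathrm{Im}\,G_{aa}^{-1}\le-1$, and $A_a=G_{aa}^{-1}+\Lambda_a$ satisfies $\mathrm{Im}\,A_a\le-1/M$.

The eigenvalues of $A_a$ are $\ell_a+\nu$. Here $\nu$ takes at most $N$ values, which do not depend on $E'$ or on the live fields. Define the small denominator

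$$
\delta_a=\min\Big(1,\ \min_\nu|\ell_a+\nu|\Big)\in[1/M,1].
$$

We bound $A_a^{-1}$ by an argument of Davies and Simon [18]. In a Schur basis, $A_a^{-1}$ is triangular with diagonal entries of modulus at most $1/\delta_a$. Its imaginary part is positive, which bounds each off-diagonal entry by $2/\delta_a$. Thus $\|A_a^{-1}\|\le2N/\delta_a$, and

$$
R_a=(1+G_{aa}\Lambda_a)^{-1}=1-A_a^{-1}\Lambda_a\quad\text{obeys}\quad\|R_a\|\le C/\delta_a .
$$

Let $R=\bigoplus_aR_a$, and let $G_o$ be the block off-diagonal part of $G$. For small $\eta$, the series $MG'=\sum_{m\ge0}(-RG_o\Lambda)^mRG$ converges. With Eq. (S2) it gives

$$
M\|G'_{ab}\|\le\sum_{a=a_0,\dots,a_m=b}C^{m+1}\prod_{j=0}^m\frac1{\delta_{a_j}}\prod_{j=1}^m\theta(a_{j-1},a_j). \tag{S4}
$$

The sum is over walks with $m\ge0$ in which consecutive sectors differ.

Call a walk *direct* if it flips no spin twice. There are at most $C$ direct walks, and for each the last product equals $\theta(a,b)$.

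Any other walk has at least $\max(2,m-r)$ more flips than $|a\triangle b|$. Together these walks contribute at most

$$
\theta(a,b)\sum_{m\ge2}(2^rCM)^{m+1}\eta^{\max(2,m-r)}\le\theta(a,b),
$$

provided that $\eta\le(CM)^{-r-3}$ with a large enough constant.

**Step 3: assigning denominators to spins.** Regard the sectors as points of $\mathbb R^T$. Choose $e_0,\dots,e_p$ in turn, with $e_j$ minimising $\delta$ among the sectors outside the affine span of its predecessors.

The matrix with rows $e_j-e_0$, $j\ge1$, is invertible. Its columns can therefore be ordered as $i_1,\dots,i_p$ so that all leading principal minors are non-zero. The coordinates $i_1,\dots,i_j$ then distinguish the points of the affine span of $e_0,\dots,e_j$. Set $\mu_{i_j}=1/\delta_{e_j}$.

For $1/M\le s<1$, let $T(s)=\{i:\mu_i\ge1/s\}=\{i_1,\dots,i_j\}$. Every sector with $\delta\le s$ lies in the affine span of $e_0,\dots,e_j$. Any two distinct such sectors thus differ on $T(s)$.

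Suppose that a direct walk from $a$ to $b$ visits $n(s)$ such sectors. Between consecutive visits it flips a spin of $T(s)$, and it never flips a spin twice. Hence

$$
n(s)\le1+|T(s)\cap(a\triangle b)|.
$$

Integrating against $ds/s$ over $[1/M,1]$ gives

$$
\prod_{j=0}^m\frac1{\delta_{a_j}}\le M\prod_{i\in a\triangle b}\mu_i .
$$

The only direct walk from $a$ to itself is the trivial one. Equation (S4) therefore yields

$$
\|G'_{aa}\|\le\frac{C}{M\delta_a},\qquad \|G'_{ab}\|\le\theta'(a,b)\quad(a\ne b),\qquad \theta_i'=C\mu_i\theta_i . \tag{S5}
$$

Here $\theta_i\le\theta_i'\le CM\eta$, which is small. We give $Q'$ the numbers $\theta_i'$ and remove from its live set every spin with $\theta_i'>\eta$. This preserves Eq. (S2), and

$$
\Theta(Q)\le\Theta(Q')\le C\,\Theta(Q)\prod_{j=1}^p\delta_{e_j}^{-1}. \tag{S6}
$$

**Step 4: eigenvectors and stopping.** We keep the sectors of $Q$. An eigenvector belonging to a point of $Q'$ satisfies $\psi=-G'\Lambda'\psi$, with $\Lambda'$ block diagonal and $\|\Lambda'\|\le r+2$.

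Call $a$ *quiet* if $\delta_a\ge C_1/M$. The constant $C_1$ is chosen so that Eq. (S5) then gives $(r+2)\|G'_{aa}\|\le\frac12$. For a quiet sector,

$$
\|\psi_a\|\le C\sum_{b\ne a}\theta'(a,b)\|\psi_b\|. \tag{S7}
$$

There are three cases.

(i) *All sectors are quiet.* Since the $\theta_i'$ are small, Eq. (S7) forces $\psi=0$. Every occupied $Q'$ therefore has $\delta_{e_0}<C_1/M$.

(ii) *Only $e_0$ is not quiet.* We call $Q'$ *terminal* and do not subdivide it. Put $\tilde\theta_i=2^{r+1}C\theta_i'\le1$ and $m_*=\max_a\|\psi_a\|/\tilde\theta(a,e_0)$. By Eqs. (S7) and (S1), this ratio is at most $m_*/2$ for $a\ne e_0$. Hence $m_*=\|\psi_{e_0}\|\le1$. Since $I$ and $K$ lie in opposite sectors,

$$
|\psi_I\psi_K|\le\prod_{i\in T}\tilde\theta_i\le C\eta^{-r}\,\Theta(Q'). \tag{S8}
$$

(iii) *At least two sectors are not quiet.* We subdivide $Q'$. In this case $\mu_{i_1}\ge M/C_1\ge\sqrt M$, for $M\ge C_1^2$. Either the weight has grown by a factor of at least $\sqrt M$, or a spin has left the live set.

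Since $\Theta\le1$, every branch ends within $k_*=r+1+2\log_M(1/\Theta_0)$ subdivisions.

**Step 5: summation.** By (i) and Eq. (S6),

$$
\sum_{Q'\ \rm occupied}M^{-r}\,\Theta(Q')\le C\,\Theta(Q)\,M^{-r-1}\sum_{Q'}\prod_{j=0}^p\delta_{e_j}^{-1}.
$$

We bound the last sum by summing over all ordered affine bases of sectors, of which there are at most $C$.

Fix such a basis, and fix the non-live coordinates of the centre of $Q'$. By affine independence, the remaining $p+1$ coordinates map injectively to $(\ell_{e_0},\dots,\ell_{e_p})$. Each $\ell_{e_j}$ lies in $M^{-1}\mathbb Z\cap[-r,r]$. The sum of $\delta^{-1}$ over this grid is at most $CM\ln M$. There are $M^{r-p}$ values of the non-live coordinates, so

$$
\sum_{Q'\ \rm occupied}M^{-r}\,\Theta(Q')\le C(\ln M)^{r+1}\,\Theta(Q)\le M^{\epsilon/2}\,\Theta(Q),
$$

where we now fix $M$ large enough.

The sum of $\Delta^r\Theta$ over the cubes of one generation thus grows by at most $M^{\epsilon/2}$ per generation. Every point $(h_S,E_n)$ with $h_S\in B$ lies in a terminal cube. By Eq. (S8),

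$$
\int_Bdh_S\sum_n|\psi_I^n\psi_K^n|\le C\eta^{-r}\,\Theta_0\sum_{k\le k_*}M^{k\epsilon/2}\le C_\epsilon\,\Theta_0^{1-\epsilon}.
$$

With Eq. (S3), this is Eq. (7).

Finally, every constant $C$ is built from finitely many factors such as $N$, $r^r$ and $\Delta_0$, raised to powers polynomial in $L$. So $\ln C$ is at most polynomial in $L$. We can then take $\ln M$ and $\ln(1/\eta)$ polynomial in $L$ and $1/\epsilon$, and the same holds for $\ln C_\epsilon$. ∎

## II. Derivation of the cluster formula

Let $q>1/2$ and $K=I^S$. We first show that large fields on $S$ are negligible:

$$
\int_{\max_{i\in S}|h_i|>R}dh_S\sum_n|\psi^n_I\psi^n_K|^{2q}\longrightarrow0\qquad(R\to\infty), \tag{S9}
$$

uniformly in the other fields and in the couplings.

Consider the region $\lambda\le|h_j|=\max_{i\in S}|h_i|<2\lambda$, and rotate spin $j$ alone as in Step 1. The Hamiltonian becomes $\sum_ih_i\sigma_i^z+V'$ with $\|V'\|\le C_2$. The part of $V'$ that flips spin $j$ has norm at most $C/\lambda$.

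Suppose first that

$$
\Big|h_j+\sum_{i\ne j}\varepsilon_ih_i\Big|\ge C_2+1\qquad\text{for all }\varepsilon_i\in\{0,\pm1\}. \tag{S10}
$$

The spectra of the two blocks $\sigma^z_j=\pm1$ are then separated by at least $2$. Every eigenvector has a component of norm at most $C/\lambda$ in one of them, and undoing the rotation preserves this bound. Hence $|\psi_I\psi_K|\le C/\lambda$, and

$$
|\psi_I\psi_K|^{2q}\le(C/\lambda)^{2q-1}|\psi_I\psi_K|.
$$

Summing Lemma 1 over unit cubes bounds this part of the integral by a constant times $\lambda^{1-2q+r\epsilon}$.

Where Eq. (S10) fails, $h_j$ is confined to at most $C$ unit intervals for each unit cube of the other coordinates. Lemma 1 bounds this part by a constant times $\lambda^{-1+r\epsilon}$.

Choose $r\epsilon<\min(1,2q-1)$ and sum over $j$ and over dyadic $\lambda$. This proves Eq. (S9). Taking $S$ to be the whole chain also shows that $w_n<\infty$.

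Now write $h_i=W\hat h_i$ for $i\notin S$, with $\hat h_i$ uniform on $[-1,1]$. Then

$$
(2W)^r\Big\langle\sum_I|\psi_I\psi_{I^S}|^{2q}\Big\rangle=\mathbb E_{\hat h,J}\int_{[-W,W]^S}dh_S\,\frac1N\sum_{n,I}|\psi^n_I\psi^n_{I^S}|^{2q}.
$$

The integrand is bounded. By Eq. (S9), we may take $W\to\infty$ under the integral.

For almost every $\hat h$, the classical energies of the spins outside $S$ are distinct, so these spins freeze in the limit. The Hamiltonian left on $S$ is a sum of open chains, one for each run of consecutive sites. The frozen neighbours shift the fields at the ends of each run by $\pm J_i$.

This Hamiltonian has simple spectrum for almost every $h_S$. Indeed, its discriminant is a polynomial in $h_S$ that is non-zero at large generic fields. The eigenvectors of $\mathcal H$ therefore converge to products over the runs.

Integration over $\mathbb R^S$ removes the shifts, and different runs have independent internal couplings. Thus

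$$
(2W)^r\Big\langle\sum_I|\psi_I\psi_{I^S}|^{2q}\Big\rangle\longrightarrow\prod_{\text{runs of }S}w_{\rm length}.
$$

A set $S$ is specified by the lengths, possibly zero, of the $L-r+1$ runs delimited by the unflipped spins. Summing over $S$ gives $[z^r]\mathcal W^{L-r+1}$. Since $\langle\mathcal I_{2q}\rangle\to1$, Eq. (5) follows, and with it Eq. (6) for $q>1/2$. The range $q\le1/2$ is treated in Sec. IV. ∎

The same argument applies if the average is restricted to mid-spectrum states by a bounded continuous weight $\chi(E/W)\ge0$ with $\chi(0)>0$. The right side of Eq. (5) is then multiplied by $m_{L-r}/m_L$, where $m_n=\mathbb E\,\chi(\hat h_1+\dots+\hat h_n)$.

## III. The two-spin weight

Put $u=h_1+h_2$, $v=h_1-h_2$, $\alpha=E-J$ and $\beta=E+J$. A real eigenvector obeys

$$
(\alpha-u)\psi_{++}=(\alpha+u)\psi_{--}=\psi_{+-}+\psi_{-+},\qquad
(\beta-v)\psi_{+-}=(\beta+v)\psi_{-+}=\psi_{++}+\psi_{--}.
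$$

We use the eigenvector itself as the integration variable. Write $\psi_{++}/\psi_{--}=se^y$ and $\psi_{+-}/\psi_{-+}=s'e^{y'}$. Define $X=s\cosh y$ and $t=(se^y-1)/(se^y+1)$, and define $X'$ and $t'$ likewise. The equations give

$$
u=\alpha t,\qquad v=\beta t',\qquad E^2-J^2=(1+X)(1+X'),\qquad \alpha\,\psi_{++}\psi_{--}=\beta\,\psi_{+-}\psi_{-+}.
$$

Conversely, any $(s,s',y,y')$ and a real root $E$ determine $(u,v)$ and an eigenvector. The correspondence is one-to-one up to null sets.

Normalisation reads $2X\psi_{++}\psi_{--}+2X'\psi_{+-}\psi_{-+}=1$, with both terms positive. Therefore

$$
|\psi_{++}\psi_{--}|=\frac{|\beta|}{2D},\qquad|\psi_{+-}\psi_{-+}|=\frac{|\alpha|}{2D},\qquad D=|\beta X+\alpha X'|=|\beta|\cosh y+|\alpha|\cosh y'.
$$

For the Jacobian we use $dt/dy=1/(1+X)$, $\partial_yE=\alpha\beta t/(2E)$ and $t^2(1+X)=X-1$, together with their primed versions. This gives

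$$
\frac{\partial(u,v)}{\partial(y,y')}=1+\frac{\beta(X-1)+\alpha(X'-1)}{2E}=\frac{\beta X+\alpha X'}{2E}.
$$

Hence $dh_1dh_2=D\,dy\,dy'/(4|E|)$. In Eq. (4) the eigenstate average supplies a factor $1/4$, and each antipodal pair occurs twice. Setting $\kappa=J/E$ gives Eq. (11).

To prove positivity, consider the terms with $s=s'$. For these the radicand is positive, and $|\kappa|<1$, almost everywhere. Adding the two signs of $\kappa$ gives the integrand

$$
\big[(1+\kappa)^{2q}+(1-\kappa)^{2q}\big]\big[D_+^{1-2q}+D_-^{1-2q}\big],\qquad D_\pm=(1\pm\kappa)\cosh y+(1\mp\kappa)\cosh y'.
$$

Both $x^{2q}$ and $x^{1-2q}$ are strictly convex for $q>1/2$. For $\kappa\ne0$ the integrand therefore exceeds $4(\cosh y+\cosh y')^{1-2q}$, which is its value at $J=0$.

The terms with $s\neq s'$ are non-negative, and they are absent at $J=0$. At $J=0$ the spins decouple, so $w_2=w_1^2$. For every $J\ne0$, Eq. (11) is thus strictly larger than $w_1^2$. This proves Theorem 2. ∎

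## IV. Typical correlations and small $q$

Write $h_i=W\hat h_i$ on every site. For almost every $\hat h$, the operator $\sum_i\hat h_i\sigma_i^z$ is non-degenerate, so the eigenvectors of $\mathcal H/W$ are analytic in $1/W$ near zero.

The state $K=I_0^S$ is first reached at order $r$, through terms that contain $r$ spin flips and no coupling $J_i$. The leading coefficient is therefore the same as for independent spins:

$$
\Big|\frac{\psi_K}{\psi_{I_0}}\Big|=\prod_{i\in S}\frac1{2W|\hat h_i|}\,\big[1+O(W^{-1})\big]. \tag{S11}
$$

Thus $Y\to-r^{-1}\sum_{i\in S}\ln|\hat h_i|$. This is the mean of $r$ independent unit exponential variables, which proves Eq. (12).

Next, Jensen's inequality and Eq. (8) give

$$
\Big\langle\ln\sum_I|\psi_I\psi_{I_r}|^{2q}\Big\rangle\le\ln N+2q\ln\Big\langle\max_{I,\,|S|=r}|\psi_I\psi_{I^S}|\Big\rangle\le-2qr(1-\epsilon)\ln W+{\rm const}.
$$

Since $\mathcal I_{2q}$ is bounded above and below independently of $W$, Theorem 3 follows.

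For $q\le1/2$, concavity and Eq. (8) give $c^{(q)}_{\rm avg}\le{\rm const}\cdot W^{-2qr(1-\epsilon)}$. Equation (S11) and Fatou's lemma give $\liminf W^{2qr}c^{(q)}_{\rm avg}>0$. This completes the proof of Eq. (6). ∎

## V. A lower bound for all system sizes

Fix $K=I^S$, and let $\mathcal Q=\sum_n|\psi_I^n\psi_K^n|$. For $q\ge1/2$ we have $\mathcal I_{2q}\le1$, and Hölder's inequality gives

$$
c^{(q)}_{\rm avg}(r,L)\ge N^{1-2q}\min_{I,\,|S|=r}\mathbb E\,\mathcal Q^{2q}. \tag{S12}
$$

Take $|h_i|\le1$ on $S$, and split $\mathcal H=\mathcal H_{\rm out}+V$ with $\mathcal H_{\rm out}=\sum_{i\notin S}h_i\sigma_i^z$. Then $\|V\|\le v:=(2+J_*)L$. Define

$$
F(\zeta)=\zeta^{-r}\langle K|e^{-i(\mathcal H_{\rm out}+\zeta V)}|I\rangle .
$$

The Dyson series of the matrix element starts at order $r$. At that order, the $r!$ orderings of the flips on $S$ all commute with $\mathcal H_{\rm out}$, and each has time integral $1/r!$. Hence $F$ is entire and $|F(0)|=1$. On the circle $|\zeta|=2$ we have $|F|\le e^{2v}$.

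Let $\mu$ be the harmonic measure at the origin of the slit disc $\{|\zeta|<2\}\setminus[\frac12,1]$. Let $\omega>0$ be the mass it gives to the slit, which is an absolute constant. Since $\ln|F|$ is subharmonic, $\int_{[1/2,1]}\ln|F|\,d\mu\ge-2v$. Jensen's inequality then gives

$$
\frac1\omega\int_{[1/2,1]}|F|^{2q}\,d\mu\ge e^{-4qv/\omega}. \tag{S13}
$$

For $\zeta$ on the slit, $\mathcal H_{\rm out}+\zeta V$ has the same eigenvectors as Eq. (2) with the fields outside $S$ divided by $\zeta$. Therefore $|F(\zeta)|\le2^r\mathcal Q$, with $\mathcal Q$ evaluated at these rescaled fields.

Average Eq. (S13) over the couplings, over $h_i$ uniform on $[-1,1]$ for $i\in S$, and over $h_i$ uniform on $[-W/2,W/2]$ otherwise. For each $\zeta$, the rescaled fields have density at most $W^r2^L$ relative to the true distribution. Hence

$$
\mathbb E\,\mathcal Q^{2q}\ge W^{-r}\,2^{-L-2qr}\,e^{-4qv/\omega}.
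$$

Together with Eq. (S12), this proves Theorem 4 with $A=4\ln2+4(2+J_*)/\omega$. ∎
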